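\documentclass[preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{The entropy and the optimal wave function of a test particle approaching a holographic screen}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this note the entropy of a test particle near a holographic screen is derived from free field theory, as a relative entropy. For a Dirac particle it is an explicit convex functional of a probability density. We prove that every wave packet with energy $E$ and centre of energy at distance $x$ obeys $S>\ln(1+e^{2\pi Ex})$, and that this bound is optimal. The least entropy on the screen is therefore one bit. A corresponding optimal bound holds for many Klein--Gordon or Dirac particles. At a given rapidity uncertainty there is a unique Dirac wave function of least entropy. We obtain its wave equation, its Airy and Gaussian limits, and the uncertainty correction to its entropy with the exact leading coefficients. We also derive a minimal time for information to cross the screen.
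\end{abstract}

\maketitle

\section{introduction}

Verlinde \cite{verlinde}, following an argument of Bekenstein \cite{bekenstein}, based Newton's law on the postulate that a particle of mass $m$ changes the entropy of a holographic screen by $2\pi m\Delta x$ when it moves by $\Delta x$. The postulate is used within a Compton wavelength of the screen, where the particle has no sharp position, so several authors have looked for its quantum form. Munkhammar \cite{munk} proposed $S=-\ln|\psi|^2$. Santos and Vancea \cite{santos} added a term from the uncertainty principle, and Ghosh \cite{ghosh} added a minimal length. Liu, Dai, Hu and Deng \cite{liu} combined these ideas into
\begin{equation}\label{old}
S=2\pi\Big(\frac{x}{l}+\frac{l}{2x}\Big),\qquad |\psi|\propto e^{-S/2},
\end{equation}
and discussed the speed of information transfer. Both relations in (\ref{old}) rest on assumptions. The entropy also diverges at $x=0$, which they remedied by giving the screen a thickness $l$.

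Field theory offers a definite meaning for this entropy. The screen can be taken to be a Rindler horizon \cite{lee}. The relative entropy of the outside state with respect to the vacuum then gives the precise form of the Bekenstein bound \cite{casini}, and it measures the generalized entropy that the horizon has yet to gain \cite{wall}. It has been computed for a particle in a single boost mode \cite{marolf,casini}, for coherent states \cite{clr,cgp}, and for unitary fermionic excitations \cite{gmv}. A wave packet lying on both sides of the screen is harder, as Hollands, Longo and Morsella point out for the Majorana field \cite{hlm}. Fr\"ob and Sangaletti \cite{frob} gave upper bounds for non-unitary excitations. For chiral fermions on a circle, particular added modes were treated exactly as rank-one perturbations in refs.~\cite{lashkari,compact}. The best lower bound in terms of $E$ and $x$ that we know is $S\geq\max(2\pi Ex,0)$. It follows from positivity and the sum rule between the two sides \cite{cf}, and it is empty on the screen.

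Here we find the optimal lower bound and the wave functions that approach it. First, we express the entropy through a probability density, eq.~(\ref{exact}). Second, we prove the bounds (\ref{many}), (\ref{main}) and (\ref{unc}), and determine the wave function of least entropy, which replaces (\ref{old}). Third, we derive the minimal crossing time (\ref{time}). The last section lists what remains open. Our units are $c=\hbar=k_B=1$.

\section{ENTROPY FROM THE PROBABILITY DENSITY OF THE BOOST ENERGY}\label{SecB}

The screen is the plane $x^1=0$ at $t=0$, and the outside is the wedge $x^1>|t|$. The particle is a quantum of a free charged field of mass $m>0$, either Klein--Gordon ($\epsilon=+1$) or Dirac ($\epsilon=-1$). We write $S$ for Araki's relative entropy of its state with respect to the vacuum on the field algebra of the outside. We write $\bar S$ for the same quantity on the inside wedge. Identifying $S$ with the entropy in Verlinde's postulate is our only interpretive step.

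A wave function $\psi(\theta)$ depends on the rapidity normal to the screen and takes values in the Hilbert space of transverse momentum and spin. With $m_\perp=(m^2+p_\perp^2)^{1/2}$, the energy, the normal momentum and the boost generator are
\begin{equation}
H=m_\perp\cosh\theta,\qquad P=m_\perp\sinh\theta,\qquad K=i\partial_\theta .
\end{equation}
We put $k=2\pi K$ and diagonalize it:
\begin{equation}\label{fourier}
\psi(\theta)=\frac1{2\pi}\int e^{-ik\theta/2\pi}\phi(k)\,dk,\qquad
\rho(k)=\|\phi(k)\|^2,\qquad \kappa=\langle k\rangle .
\end{equation}
Brackets denote averages in the probability density $\rho$, and we always assume $\langle|k|\rangle<\infty$. Since $K=\int x^1T_{00}$, we have $\kappa=2\pi Ex$ when $E=\langle\psi,H\psi\rangle$ is finite, where $x$ is the signed distance of the centre of energy. For a slow particle $k\approx2\pi mx^1$, and $\rho$ is the usual position density in rescaled units. We shall use
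\begin{equation}
F(k)=\frac1{1+e^{-k}},\quad L(k)=\ln(1+e^k),\quad \Phi(z)=z-1-\ln z,\quad q(r)=\langle F(k-r)\rangle .
\end{equation}
The function $q$ determines $\rho$, because $-q'=F'*\rho$ and the Fourier transform of $F'$ has no zeros.

Two standard results are needed. The first is the Bisognano--Wichmann theorem \cite{bw}. Let $b^\dagger(v)$ be the charge-raising field smeared in the wedge, labelled by the one-particle vector $v$ that it creates from the vacuum. After closure the labels fill the domain of $e^{-k/2}$, and in the vacuum
\begin{equation}\label{bw}
\langle b(v)b^\dagger(v)\rangle_0=\|v\|^2,\qquad
\langle b^\dagger(v)b(v)\rangle_0=\|e^{-k/2}v\|^2\equiv c(v).
\end{equation}
The commutator, or anticommutator, is thus the form $\beta(v)=\|v\|^2-\epsilon c(v)$. The second result concerns increasing subalgebras that generate the whole algebra: their relative entropies increase to $S$ \cite{araki}.

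Consider any state, pure or mixed, with no antiparticles and a finite mean number of particles. Let its one-body density matrix be $\gamma=\sum_jg_j|\psi_j\rangle\langle\psi_j|$, with orthonormal $\psi_j$. In this state the form $c$ is replaced by $c'(v)=c(v)+\langle v,\gamma v\rangle$. Choose increasing finite-dimensional spaces $V$ of labels on which $\beta$ is nondegenerate, with a union that is a core for $e^{-k/2}$. This is possible because $k$ has no zero eigenvalue. Each $V$ describes finitely many modes, and $c$, $c'$, $\beta$ become Hermitian matrices.

Let $\mathcal S(c)$ be the entropy of the gauge-invariant Gaussian state with matrix $c$. The vacuum is such a state, so minus the logarithm of its density matrix is quadratic, with coefficients $d\mathcal S(c)$. Among all states with matrix $c'$ the Gaussian one has the largest entropy. The relative entropy on $V$ therefore obeys
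\begin{equation}\label{breg}
S_V\geq\mathcal S(c)+d\mathcal S(c)[c'-c]-\mathcal S(c'),
\end{equation}
with equality for gauge-invariant Gaussian states.

A mode with occupation $n$ has entropy $\epsilon(1+\epsilon n)\ln(1+\epsilon n)-n\ln n$. Up to a constant this is $\int_I\ln|n+s|\,ds$. Here $I=(0,1)$ for bosons, and $I=\mathbb R\setminus[-1,0]$ for fermions, with a symmetric cutoff at infinity. Diagonalizing $c$ and $\beta$ together gives $\mathcal S(c)=\int_I\ln|\det(c+s\beta)|\,ds+{\rm const}$. A bosonic mode with $\beta=-1$ contributes $n+1-s$, which has the same integral. Equation (\ref{breg}) becomes the cutoff-free relation
\begin{equation}\label{logdet}
S_V\geq\int_I{\rm Tr}\,\Phi\big(1+(c+s\beta)^{-1}(c'-c)\big)\,ds .
\end{equation}
Resolvent formulas of this kind are standard for fermions \cite{ch}, and a positive integral for the relative entropy of bosonic Gaussian states is given in ref.~\cite{mishra}.

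Now put $s=1/(e^r+\epsilon)$ with $r\in\mathbb R$. By (\ref{bw}),
\begin{equation}
|ds|=d\nu(r)\equiv\frac{e^r\,dr}{(e^r+\epsilon)^2},\qquad
(c+s\beta)(v)=\frac{\langle v,(1+e^{r-k})v\rangle}{e^r+\epsilon}.
\end{equation}
The trace in (\ref{logdet}) equals ${\rm Tr}\,\Phi(1+M)$, where $M=\gamma^{1/2}(c+s\beta)^{-1}\gamma^{1/2}$ is Hermitian and the inverse is taken on $V$. We have $1+M>0$, since $c+s\beta$ and $c'+s\beta$ are definite with the same sign. Convexity of $\Phi$ gives ${\rm Tr}\,\Phi(1+M)\geq\sum_j\Phi(1+M_{jj})$, where
\begin{equation}
M_{jj}=g_j(e^r+\epsilon)\sup_{v\in V}\big\{2\,{\rm Re}\langle v,\psi_j\rangle-\langle v,(1+e^{r-k})v\rangle\big\}.
\end{equation}
As $V$ grows, the supremum increases to $\langle\psi_j,F(k-r)\psi_j\rangle=q_j(r)$. For either sign of $a$, the function $\Phi(1+aq)$ increases with $q\geq0$. Monotone convergence then yields
\begin{equation}\label{Sg}
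S\geq\sum_jS_{g_j}[\rho_j],\qquad
S_g[\rho]=\int\Phi\big(1+g(e^r+\epsilon)q(r)\big)\,d\nu(r).
\end{equation}
Equality holds for gauge-invariant Gaussian states whose orbitals are $\phi_j(k)=f_j(k)\eta_j$ with orthonormal transverse vectors $\eta_j$. Indeed, $V$ can then be chosen so that $M$ is diagonal. Equality also holds for such Gaussian states with one arbitrary orbital, since $M$ then has rank one.

A state of one Dirac particle is Gaussian, with $g=1$. Its entropy is therefore exactly
\begin{equation}\label{exact}
S=\int_{-\infty}^{\infty}\frac{\Phi(D(r))}{4\sinh^2(r/2)}\,dr,\qquad D(r)=1+(e^r-1)\,q(r).
\end{equation}
This takes the place of the postulate $S=-\ln|\psi|^2$. The entropy does depend only on a probability density, but it is a convex functional of the whole density. For example, $\rho=1/(2\pi\cosh(k/2))$ gives $D=e^{r/2}$ and $S=1$. The entropy $\bar S$ is obtained by reflecting $\rho$, because the inside wedge has boost generator $-K$.

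\section{THE CORRECTED ENTROPY AND THE WAVE FUNCTION OF THE PARTICLE}\label{SecC}

We now ask how small the entropy can be at a given $\kappa$. We compare $\rho$ with a density concentrated at $\kappa$, for which $q$ is $q_0(r)=F(\kappa-r)$. Write $D=1+g(e^r+\epsilon)q$, and define $D_0$ from $q_0$ in the same way. The argument rests on the identity
\begin{equation}\label{three}
\Phi(D)=\Phi(D_0)+\Phi(D/D_0)+(D-D_0)(1-1/D_0).
\end{equation}

For the first term we use $\Phi(1+ga)=\int_0^g(g-z)a^2(1+za)^{-2}dz$ and integrate over $r$ first. The result is
\begin{align}
B_\epsilon(g,\kappa)\equiv\int\Phi(D_0)\,d\nu
&=\int_0^g\frac{(g-z)\,e^\kappa\,dz}{(1+ze^\kappa)(1+\epsilon z)}\label{Bint}\\
&=\frac{(1+ge^\kappa)\ln(1+ge^\kappa)-\epsilon e^\kappa(1+\epsilon g)\ln(1+\epsilon g)}{e^\kappa-\epsilon}.\nonumber
\end{align}
The second term is nonnegative. The third term integrates to
\begin{equation}\label{cross}
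g^2\int(q-q_0)\,h\,dr,\qquad
h(r)=\frac{e^rq_0}{D_0}=\frac{e^\kappa}{1+ge^\kappa+(1+\epsilon g)e^{\kappa-r}}.
\end{equation}
This equals $g^2\langle G\rangle$, where $G(k)=\int[F(k-r)-F(\kappa-r)]h(r)\,dr$. The exchange of integrals is allowed because $h$ is bounded and $\int|F(k-r)-F(\kappa-r)|\,dr=|k-\kappa|$. Since $h$ is nondecreasing, so is $G'=F'*h$. Thus $G$ is convex and $\langle G\rangle\geq G(\kappa)=0$. Convexity of $\Phi$ supplies a bound in the other direction, so that
\begin{equation}\label{sandwich}
B_\epsilon(g,\kappa)\leq S_g[\rho]\leq\langle B_\epsilon(g,k)\rangle .
\end{equation}
Together with (\ref{Sg}), this shows that every state without antiparticles satisfies
\begin{equation}\label{many}
S\geq\sum_jB_\epsilon(g_j,\kappa_j),\qquad \kappa_j=2\pi\langle\psi_j,K\psi_j\rangle .
\end{equation}
For any finite list $(g_j,\kappa_j)$ the right side is the infimum of $S$. To see this, take the Gaussian states that give equality in (\ref{Sg}), and let each $\rho_j$ be a normal density centred at $\kappa_j$ with width tending to zero. The two sides of (\ref{sandwich}) then meet, since $B_\epsilon$ is continuous and grows at most linearly in $k$.

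As $B_-(1,\kappa)=L(\kappa)$, a Slater determinant of $N$ Dirac particles with total $\kappa$ has $S\geq NL(\kappa/N)$. For one Klein--Gordon particle (\ref{many}) reads
\begin{equation}\label{kg}
S\geq\coth\frac\kappa2\,\ln\frac{1+e^\kappa}{2}-\ln2\ \geq\ (2\ln2-1)\,L(\kappa).
\end{equation}
The second step is Chebyshev's integral inequality in (\ref{Bint}), applied to the decreasing functions $(1-z)/(1+z)$ and $e^\kappa/(1+ze^\kappa)$. On the screen the middle expression is $1-\ln2$.

In the rest of this section we treat one Dirac particle. Then $h$ is constant, so (\ref{cross}) is proportional to $\langle k\rangle-\kappa$ and vanishes. Reflecting $\rho$ sends $D(r)$ to $e^rD(-r)$, and likewise for $D_0$. Hence both sides of the screen share the same remainder:
\begin{equation}\label{R}
S=L(\kappa)+R,\qquad \bar S=L(-\kappa)+R,\qquad R=\int\Phi(D/D_0)\,d\nu .
\end{equation}
In particular $S-\bar S=\kappa$, which is the sum rule of ref.~\cite{cf}. We have $R>0$, because $q=q_0$ would make $\rho$ a point mass. It follows that
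\begin{equation}\label{main}
S>\ln\big(1+e^{2\pi Ex}\big),\qquad e^{-S}+e^{-\bar S}<1,
\end{equation}
and both inequalities are optimal at every value of $\kappa=2\pi Ex$.

The value $L(\kappa)$ is elementary for a single boost mode. The content of (\ref{main}) is that no wave packet does better, however it is spread over the two sides. Far outside, (\ref{main}) approaches Verlinde's linear law. On the screen it gives $\ln2$, with no cutoff. The second inequality says that the particle cannot be hidden from both sides at once: one of them always registers more than one bit.

The linear law also holds within a universal error. We have $D=\langle d\rangle$, where $d=1+(e^r-1)F(k-r)$ lies between $1$ and $e^r$. Hoeffding's lemma \cite{hoeffding} states that $\ln\langle e^Y\rangle-\langle Y\rangle\leq r^2/8$ when $Y$ ranges over an interval of length $|r|$. We apply it to $Y=\ln d$. Since $\langle L\rangle-S=\int(\ln\langle d\rangle-\langle\ln d\rangle)\,d\nu$ and $\int r^2d\nu=2\pi^2/3$, we obtain
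\begin{equation}\label{linear}
\langle k_+\rangle-\frac{\pi^2}{12}\leq\langle L\rangle-\frac{\pi^2}{12}\leq S\leq\langle L\rangle\leq\langle k_+\rangle+\ln2,
\qquad k_+=\max(k,0).
\end{equation}

Next we bring in the uncertainty principle. Let $\delta$ be the standard deviation of the rapidity, which is $\Delta p/m$ for a slow particle. Put $f=\sqrt\rho$. A boost sets the mean rapidity to zero without changing $\rho$, and then (\ref{fourier}) gives
\begin{equation}\label{delta}
\delta=2\pi\|\phi'\|\geq2\pi\|f'\|,
\end{equation}
with equality for $\phi=f\eta$ and a constant unit vector $\eta$.

To bound $R$ we write $X=D/D_0-1$ and $A=F'(\kappa)=1/(4\cosh^2(\kappa/2))$. From $D_0=(1+e^\kappa)/(1+e^{\kappa-r})$ one checks
\begin{equation}\label{aux}
Ae^{-r}D_0^2=F'(\kappa-r),\qquad |1-e^{-r}|\,D_0\leq1+e^{|\kappa|}\leq1/A .
\end{equation}
For $|a|<1$, minimizing over $X$ gives
\begin{equation}
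\Phi(1+X)-aX\geq a+\ln(1-a)\geq-\frac{a^2}{2(1-|a|)} .
\end{equation}
We choose $a(r)=\lambda(1-e^{-r})D_0\tanh\frac{r-\kappa}2$ with $0<\lambda<A$. By (\ref{aux}), $|a|\leq\lambda/A$ and $\int a^2d\nu=\lambda^2/3A$. Moreover $\int aX\,d\nu=\lambda u$, where
\begin{equation}
u=\int(q-q_0)\tanh\frac{r-\kappa}{2}\,dr=\Big\langle(k-\kappa)\coth\frac{k-\kappa}2-2\Big\rangle .
\end{equation}
The last step uses $\tanh(z/2)=2F(z)-1$ and $\int F(y-z)F(z)\,dz=y/(1-e^{-y})$. The choice $\lambda=3Au/(1+3u)$ now gives
\begin{equation}\label{Ru}
R\geq\frac{3Au^2}{2(1+3u)} .
\end{equation}

Let $T=\tanh\frac{k-\kappa}2$. The series of ${\rm artanh}\,T$ shows that $u\geq\frac23\langle T^2\rangle$. Integration by parts and (\ref{delta}) give
\begin{equation}
\tfrac12\big(1-\langle T^2\rangle\big)=-2\int Tff'\,dk\leq\frac\delta\pi\langle T^2\rangle^{1/2}.
\end{equation}
Squaring, we find $\langle T^2\rangle\geq\pi^2/(4\delta^2+2\pi^2)$. Since (\ref{Ru}) increases with $u$, every wave function satisfies
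\begin{equation}\label{unc}
S\geq\ln(1+e^\kappa)+\frac{\pi^4}{48\cosh^2(\kappa/2)\,(\delta^2+\pi^2)(2\delta^2+\pi^2)} .
\end{equation}
This is our uncertainty correction to the Bekenstein--Verlinde entropy. Jensen's inequality gives $E\geq m\cosh\delta$, so $\delta$ may be replaced in (\ref{unc}) by ${\rm arcosh}(E/m)$.

We can now define the modified wave function without an ansatz. Let $\Sigma(\kappa,\delta)$ be the infimum of $S$ at given $\kappa$, over wave functions with rapidity uncertainty at most $\delta$. By (\ref{delta}), we must minimize $S[f^2]$ over $f\geq0$ subject to
\begin{equation}\label{constraints}
\|f\|=1,\qquad \int kf^2dk=\kappa,\qquad \|f'\|\leq\delta/2\pi .
\end{equation}

A minimizer exists. Along a minimizing sequence, $\|f'\|$ is bounded, and so is $\langle|k|\rangle$ by (\ref{linear}). A subsequence therefore converges in $L^2$ to a normalized $f$ with $\|f'\|\leq\delta/2\pi$. Fatou's lemma in (\ref{exact}) gives $S\leq\Sigma$ and $\bar S\leq\Sigma-\kappa$ for this limit. Its mean could differ from $\kappa$. If the mean is too large, we translate $f$ to the left, which lowers $q$ and hence $S$. If it is too small, we translate to the right, which lowers $\bar S$; once the mean is $\kappa$, we have $S=\bar S+\kappa\leq\Sigma$. In either case the translated function is a minimizer.

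The minimizer is unique. The constraints are convex in $\rho$, by the convexity of $\int|(\sqrt\rho)'|^2$ \cite{ll}. The functional $S$ is strictly convex, since $\Phi$ is strictly convex and $q$ determines $\rho$.

To find its equation we vary $f$ by smooth functions of compact support and renormalize. The derivative of the integrand of (\ref{exact}) with respect to $q$ is $e^rq/D$, which lies in $(0,1)$. The variation of $q$ is integrable in $r$, so we may differentiate under the integral. The multiplier rule gives
\begin{equation}\label{wave}
-\Lambda f''+\big[W(k)-\lambda_1k\big]f=\lambda_2f,\qquad
W(k)=\int\big[F(k-r)-F(-r)\big]\frac{e^rq(r)}{D(r)}\,dr,
\end{equation}
with $\Lambda\geq0$ and real $\lambda_1,\lambda_2$. The multiplier of $W$ could be set to one because the equation without $W$ has no nonzero solution in $L^2(\mathbb R)$.

In fact $\Lambda>0$. Otherwise the analytic function $W$ would be affine on an interval, hence everywhere. Then $F'*(e^rq/D)$ would be constant, so $e^rq/D$ would be constant and $\rho$ would be a point mass. Thus $\|f'\|=\delta/2\pi$, and $f>0$ by uniqueness for the differential equation. Equality in (\ref{delta}) then forces $\phi=f\eta$. The optimal wave function is therefore unique, up to a boost and the constant transverse factor $\eta$.

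Its two limits can be found explicitly. For small $\delta$, recall that $-\partial_z^2+|z|$ has the simple lowest eigenvalue $\alpha\approx1.019$, where $-\alpha$ is the first zero of ${\rm Ai}'$. The ground state is ${\rm Ai}(|z|-\alpha)$, and its kinetic and potential energies are $\alpha/3$ and $2\alpha/3$. Put $\ell=2\pi\sqrt{\alpha/3}/\delta$. Every $f$ obeying (\ref{constraints}) satisfies
\begin{equation}\label{airyform}
\alpha\leq\ell^2\|f'\|^2+\langle|k|\rangle/\ell\leq\alpha/3+\langle|k|\rangle/\ell .
\end{equation}
Hence $\langle k_+\rangle\geq\kappa/2+\alpha\ell/3$. The function ${\rm Ai}(|k-\kappa|/\ell-\alpha)$, once normalized, obeys (\ref{constraints}) and has $\langle k_+\rangle\leq\kappa_++\alpha\ell/3$. By (\ref{linear}), as $\delta\to0$ at fixed $\kappa$,
\begin{equation}\label{airy}
\Sigma=\frac{2\pi(\alpha/3)^{3/2}}{\delta}+O(1),\qquad f(k)\simeq{\rm const}\times{\rm Ai}\big(|k|/\ell-\alpha\big).
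\end{equation}
Here $\simeq$ means that the $L^2$ distance tends to zero. It holds because, for the minimizer, the middle expression in (\ref{airyform}) is $\alpha+O(1/\ell)$, and the operator has a spectral gap.

For large $\delta$, take the normal density with mean $\kappa$ and standard deviation $w=\pi/\delta$, which obeys (\ref{constraints}). We have $|F''|\leq F'$ and $F'(z+y)\leq e^{|y|}F'(z)$. Taylor's formula then shows that $|q-q_0|=O(w^2)F'(\kappa-r)$ uniformly in $r$, and that $(q-q_0)/w^2\to\frac12F''(\kappa-r)$. By (\ref{aux}), $X=O(w^2)$ uniformly. Dominated convergence gives
\begin{equation}
R\sim\frac A2\int\frac{(q-q_0)^2}{F'(\kappa-r)}\,dr\sim\frac{Aw^4}{8}\int\frac{F''^2}{F'}\,dz=\frac{Aw^4}{24}.
\end{equation}
This matches the lower bound (\ref{unc}). Hence, as $\delta\to\infty$ at fixed $\kappa$,
\begin{equation}\label{gauss}
\Sigma=\ln(1+e^\kappa)+\frac{\pi^4\,(1+o(1))}{96\cosh^2(\kappa/2)\,\delta^4},\qquad
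f(k)\simeq{\rm const}\times e^{-\delta^2(k-\kappa)^2/4\pi^2}.
\end{equation}

To justify the second statement, note that (\ref{Ru}) forces $\langle T^2\rangle\leq(1+o(1))w^2/4$ for the minimizer. The rescaled function $f_w(z)=\sqrt w f(\kappa+wz)$ therefore satisfies
\begin{equation}
\|f_w'\|\leq\frac12,\qquad \int\Big(\frac2w\tanh\frac{wz}2\Big)^2f_w^2\,dz\leq1+o(1).
\end{equation}
These bounds give convergent subsequences in $L^2$ as $w\to0$. Every limit $f_0$ is normalized, with $\|f_0'\|\leq\frac12$ and $\|zf_0\|\leq1$. It saturates Heisenberg's inequality, so it is the Gaussian. Such packets were used in ref.~\cite{bruschi} to approximate single boost modes.

These results differ from (\ref{old}) in a basic way. The optimal wave function has no node on the screen. Localizing the particle more tightly, which requires a larger $\delta$, lowers the least entropy there from about $1.24/\delta$ to $\ln2$, and never makes it diverge.

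The probability of finding the particle outside is the squared norm of the part of the Dirac wave in $x^1>0$. By (\ref{bw}) it equals $\sup_v|\langle v,\psi\rangle|^2/\beta(v)=\langle F(k)\rangle$. At $\kappa=0$ the optimal $f$ is even, by uniqueness, so this probability is exactly $1/2$. For any $\kappa$, eq.~(\ref{gauss}) shows that the probability of being inside tends to $1/(1+e^\kappa)=e^{-\Sigma(\kappa,\infty)}$. In this limit Munkhammar's relation between probability and entropy is recovered, with Verlinde's coefficient $2\pi$.

\section{THE TIME NEEDED FOR INFORMATION TRANSFER}\label{SecD}

In this section we apply (\ref{main}) to a Dirac packet that passes through the screen. Assume that $\psi$ is in the domains of $K$ and $H$, and let $p=\langle\psi,P\psi\rangle$. A displacement by $a$ and free evolution for a time $t$ change $K$ into $K+aH+tP$. Hence
\begin{equation}
\kappa(a,t)=\kappa+2\pi(Ea+pt).
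\end{equation}

Fix a resolution $0<S_0<\ln2$. We say that the transfer has not begun while $\bar S\leq S_0$, and that it is complete once $S\leq S_0$. By (\ref{R}), both entropies exceed $S_0$ whenever $|\kappa(a,t)|\leq-\ln(e^{S_0}-1)$. The time $\Delta t$ of a free crossing, and the displacement $\Delta x$ needed at a fixed time, must therefore satisfy
\begin{equation}\label{time}
\Delta t>\frac{1}{\pi|p|}\ln\frac1{e^{S_0}-1},\qquad
\Delta x>\frac{1}{\pi E}\ln\frac1{e^{S_0}-1}.
\end{equation}
These bounds hold for every shape of the packet. For a Klein--Gordon particle, (\ref{kg}) gives the same bounds with $S_0$ replaced by $S_0/(2\ln2-1)$.

The first inequality limits the speed of information transfer by the mean momentum alone. The second gives the screen an effective thickness, which in ref.~\cite{liu} had to be assumed. Neither follows from positivity and the sum rule, which would allow both entropies to vanish at $\kappa=0$. A layer of thickness $1/2E$ has been obtained by a different criterion, from a speed limit in thermal time \cite{cadoni}.

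The logarithm in the thickness has the right order. Take a Dirac packet $\psi$ that is Gaussian in $\theta$ and displace it inwards by $a>0$, so that $\psi_a=e^{iam_\perp\sinh\theta}\psi$. The operator $e^{k/4}$ shifts $\theta$ by $i\pi/2$. This turns the prefactor, which is bounded in the intermediate strip, into $e^{-am_\perp\cosh\theta}$. Using (\ref{linear}) and $L(k)\leq e^{k/2}$, we find
\begin{equation}
S\leq\|e^{k/4}\psi_a\|^2\leq Ce^{-2ma},
\end{equation}
with $C$ independent of $a$. The same estimate holds for $\bar S$ after an outward displacement. A total displacement $m^{-1}\ln(C/S_0)$ is therefore enough. We do not claim that the prefactors in (\ref{time}) are optimal.

\section{Conclusion}\label{SecE}

We have replaced the postulated entropy and wave function (\ref{old}) by quantities derived from field theory. The entropy of a Dirac particle is the functional (\ref{exact}), and its optimal lower bound is $\ln(1+e^{2\pi Ex})$. The uncertainty principle adds the correction (\ref{unc}), whose leading coefficient at large $\delta$ is exact. The wave function of least entropy is unique, solves (\ref{wave}), and passes from an Airy function to a Gaussian as the rapidity uncertainty grows. The bound (\ref{many}) extends the result to many bosons or fermions, and (\ref{time}) limits how fast information crosses the screen.

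Our results concern free charged fields, a planar screen, and states without antiparticles. For bosons, (\ref{many}) is optimal among all states with given occupations and mean boost energies. We have not shown that (\ref{kg}) is optimal for a state of exactly one boson, which is not Gaussian. That case, the best constants in (\ref{time}), and interacting fields remain open.

\end{document}
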